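\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\X}{\mathfrak{X}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\WL}[1]{\texttt{WL#1}}
\newcommand{\multiset}[1]{\{\!\!\{#1\}\!\!\}}
\DeclareMathOperator{\WLdim}{WLdim}
\DeclareMathOperator{\D}{D}
\DeclareMathOperator{\Q}{Q}

\title{A Short Proof of an Upper Bound\\ on the Weisfeiler-Leman Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The $k$-dimensional Weisfeiler-Leman (WL) algorithm tries to tell graphs apart by refining a coloring of their $k$-tuples of vertices. The least $k$ for which it separates a graph from all non-isomorphic ones is the WL-dimension of that graph. Schneider and Schweitzer showed, by an extensive case analysis, that graphs and coherent configurations on $n$ vertices have WL-dimension at most $3n/20+o(n)$.

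We give a short, self-contained proof of their theorem. It yields the stronger bound $n/8+o(n)$.

The main change is a potential function in which a fiber of size $s\geq 2$ has weight $s-2$. It treats fibers of all sizes alike, so the proof needs no classification of small fibers or interspaces and no bound on the treewidth of cubic graphs.
\end{abstract}

\section{Introduction}

The Weisfeiler-Leman (WL) dimension quantifies how hard it is to describe a graph up to isomorphism. It is defined through a hierarchy of refinement algorithms. Up to an additive one, it also counts the variables needed to define the graph in first-order logic with counting, and the pebbles needed in a bijective pebble game~\cite{CFI,Hella}.

Cai, F\"urer, and Immerman~\cite{CFI} constructed graphs on $n$ vertices whose WL-dimension is linear in $n$, which leaves the question of the best constant. Pikhurko, Veith, and Verbitsky~\cite{PVV} proved the upper bound $n/2+O(1)$, and Kiefer and Neuen~\cite{KN} lowered it to $n/4+o(n)$. Independently of the latter work, Schneider and Schweitzer~\cite{SS} obtained $3n/20+o(n)$, for graphs and more generally for coherent configurations. To our knowledge this has remained the best bound (see, e.g.,~\cite{GMRV}), and theirs is its only proof. That proof uses the list of homogeneous coherent configurations on at most seven vertices, a classification of interspaces into seventeen patterns, reductions tailored to these patterns, and the bound of Fomin and H{\o}ie~\cite{FH} on the pathwidth of cubic graphs.

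\paragraph*{Contributions.}
Using none of these ingredients, we show that every graph and every coherent configuration on $n$ vertices has WL-dimension at most
\[
  \frac n8+O\bigl((n\log n)^{3/4}\bigr).
\]
As $1/8<3/20$, this contains the main theorem of~\cite{SS}. The proof starts from the definition of the algorithm and relies on no outside result. We do not reprove the two side results of~\cite{SS}, which are a lower bound and the upper bound $n/20+o(n)$ for color classes of size at most~$7$.

\paragraph*{Techniques.}
We keep the framework of Schneider and Schweitzer. A coherent configuration is simplified by individualizing vertices, and each individualization is paid for by a drop of~$1$ in a potential that depends on the sizes of the vertex color classes, the \emph{fibers}. Their potential gives weight $1/5$ to a fiber of size~$4$. Splitting such a fiber and three neighboring fibers of the same size therefore earns only $4/5$. So their local reductions cannot eliminate all fibers with three neighbors, and the interplay of small and large fibers has to be analyzed.

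We give weight $(s-2)/8$ to a fiber of size $s\geq2$, which is more for size~$4$ and less for large sizes. When a vertex is individualized, every neighboring fiber now earns $1/4$, whatever its size. So does the fiber of the vertex itself, unless it is a clique, and a short matrix computation disposes of cliques. Hence three neighbors suffice, and what is left at the end is easy to handle.

\paragraph*{Structure.}
Section~\ref{sec:prelim} fixes the terminology and Section~\ref{sec:outline} outlines the proof. Section~\ref{sec:reduce} treats the three operations we apply to configurations, and Section~\ref{sec:size} bounds the size of fibers. The potential is defined in Section~\ref{sec:potential} and used in Section~\ref{sec:local}. Section~\ref{sec:global} deals with the configurations that remain, and Section~\ref{sec:main} carries out the induction.

\paragraph*{Related Work.}
Several steps adapt known ideas. The operations of Section~\ref{sec:reduce} appear in essentially this form in~\cite[Theorem~2.1, Lemma~4.4, Section~9]{SS}. Individualizing and splitting into components also underlie the WL depth of~\cite{KN}, and fibers are removed in a similar way in~\cite{FKV}. Lemma~\ref{lem:degree} is Zemlyachenko's halving argument (see~\cite{Babai}), which is also used in~\cite{SS}. Lemma~\ref{lem:size} replaces a second round of individualizations that follows it there. Lemma~\ref{lem:clique} is obtained for fibers of size $4$ and $6$ in~\cite[Lemma~6.4]{SS} from the classification of interspaces; our proof for all sizes borrows the Gram matrix from Bose's proof of Fisher's inequality~\cite{Bose}. Lemma~\ref{lem:three} is modeled on the reduction for three large neighbors~\cite[Lemma~11.2]{SS}, and the sweep in Lemma~\ref{lem:global} is a special case of the usual treewidth argument~\cite[Lemma~9.3]{SS}.

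\paragraph*{Future Work.}
We see no reason to expect that $1/8$ is optimal. It would be interesting to know whether width bounds for cubic graphs, recently improved by Gaspers~\cite{Gaspers}, can lower the constant without bringing back a case analysis.

\section{Preliminaries}
\label{sec:prelim}

Logarithms are to base~$2$. For relations $A,B\subseteq\Omega^2$ we write $A^\star$ for the transpose of $A$, $AB$ for the composition, and $vA\coloneqq\{w\mid (v,w)\in A\}$. The truth value of $u=v$ is denoted by $[u=v]$.

\paragraph{Colored graphs.}
A \emph{colored graph} $G=(\Omega,c)$ is a finite non-empty set $\Omega$ with a coloring $c$ of $\Omega^2$. Ordinary graphs, with or without directions and colors, are included by giving the non-arcs a color of their own. We write $G[\Delta]$ for the restriction to $\Delta\subseteq\Omega$. Throughout, $G'=(\Omega',c')$ is a second colored graph. A \emph{partial isomorphism} is an injective partial map $p$ from $\Omega$ to $\Omega'$ with $c'(p(u),p(v))=c(u,v)$ for all $u,v$ in its domain. We regard it as a subset of $\Omega\times\Omega'$.

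\paragraph{The Weisfeiler-Leman algorithm.}
For $k\geq2$, the algorithm \WL{k} colors each $\bar u\in\Omega^k$ by
\begin{align*}
  \chi_0(\bar u)&\coloneqq\bigl([u_i=u_j],\,c(u_i,u_j)\bigr)_{i,j\leq k},\\
  \chi_{t+1}(\bar u)&\coloneqq\bigl(\chi_t(\bar u),\ \multiset{(\chi_t(\bar u[w/1]),\dots,\chi_t(\bar u[w/k]))\mid w\in\Omega}\bigr),
\end{align*}
where $\bar u[w/i]$ is $\bar u$ with its $i$-th entry replaced by $w$. It \emph{distinguishes} $G$ from $G'$ if in some round their multisets of colors differ. The \emph{WL-dimension} $\WLdim(G)$ is the least $k$ for which \WL{k} distinguishes $G$ from every $G'\not\cong G$. (The case $k=1$, color refinement, is not needed for an upper bound.)

\paragraph{Strategies.}
It is convenient to work with Duplicator's winning strategies in Hella's bijective game with $k+1$ pebbles~\cite{Hella}.

\begin{definition}
Let $k\geq 2$. A \emph{$k$-strategy} from $G$ to $G'$ is a non-empty set $\I$ of partial isomorphisms, closed under taking subsets, such that for every $p\in\I$ with $|p|\leq k$ there is a bijection $g_p\colon\Omega\to\Omega'$ with
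\[
  p\cup\{(w,g_p(w))\}\in\I\qquad\text{for all }w\in\Omega.
\]
We let $\D(G)$ be the least $k\geq2$ such that $G\cong G'$ whenever there is a $k$-strategy from $G$ to~$G'$.
\end{definition}

Thus a member of $\I$ can be extended within $\I$, one vertex at a time and up to size $k+1$, by prescribed vertices of either graph. In particular, $\D(G)\leq\max\{2,|\Omega|\}$. Note also that every $(k+1)$-strategy is a $k$-strategy. We need one direction of the standard correspondence between the algorithm and the game~\cite{CFI,Hella}.

\begin{lemma}\label{lem:game}
Every colored graph $G$ satisfies $\WLdim(G)\leq\D(G)$.
\end{lemma}
\begin{proof}
Suppose that $k\geq 2$ and that \WL{k} does not distinguish $G$ from $G'$. We construct a $k$-strategy. Choose $t$ so that $\chi_t$ and $\chi_{t+1}$ induce the same partition on the disjoint union of $\Omega^k$ and $\Omega'^k$. Call $\{(u_i,u_i')\mid i\leq k\}$ a \emph{match} if $\chi_t(\bar u)=\chi_t(\bar u')$. Matches exist, and they are partial isomorphisms. Let $\I$ consist of those $p\subseteq\Omega\times\Omega'$ for which every subset of size at most $k$ lies in a match. Then $\I$ is non-empty and closed under subsets, and its members are partial isomorphisms since $k\geq2$.

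A member $p$ with $|p|\leq k$ lies in the match of some tuples $\bar u,\bar u'$. As $\chi_{t+1}(\bar u)=\chi_{t+1}(\bar u')$, there is a bijection $g_p$ with $\chi_t(\bar u[w/i])=\chi_t(\bar u'[g_p(w)/i])$ for all $w$ and $i$. Every subset of $p\cup\{(w,g_p(w))\}$ of size at most $k$ lies in one of these $k$ new matches or in the original one.
\end{proof}

\paragraph{Coherent configurations.}
The \emph{refinement} of a coloring $c$ is
\[
  c^+(u,v)\coloneqq\bigl([u=v],\ c(u,v),\ c(v,u),\ \multiset{(c(u,w),c(w,v))\mid w\in\Omega}\bigr).
\]
A colored graph $\X=(\Omega,c)$ is a \emph{coherent configuration} if $c^+=\theta\circ c$ for some function $\theta$. This restates the usual axioms~\cite{CP}; as in~\cite{SS}, isomorphisms must preserve each color. The color classes are the \emph{basis relations}. They are permuted by transposition, and each contains only loops or no loops. The vertex sets of those consisting of loops are the \emph{fibers}. We use three standard facts.

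\begin{enumerate}[label=(C\arabic*),leftmargin=3em]
\item\label{c:regular}
Every basis relation $U$ lies in $R\times B$ for some fibers $R,B$. Moreover, $|rU|=|U|/|R|$ for all $r\in R$ and $|bU^\star|=|U|/|B|$ for all $b\in B$. Indeed, $c^+(r,b)$ reveals the colors of the loops at $r$ and $b$, while $c^+(r,r)$ and $c^+(b,b)$ reveal the two degrees.
\item\label{c:product}
The product of the adjacency matrices of two basis relations is constant on each basis relation, since its $(u,v)$-entry is a multiplicity in $c^+(u,v)$. In particular, unions of basis relations are closed under composition.
\item\label{c:restrict}
Let $\Delta\neq\emptyset$, and let $A$ be a union of basis relations with $uA=\Delta$ for all $u\in\Delta$. Then $\X[\Delta]$ is coherent, since for $u\in\Delta$ the color $c(u,w)$ tells whether $w\in\Delta$. Its fibers are the non-empty intersections of $\Delta$ with fibers of $\X$.
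\end{enumerate}

\begin{lemma}\label{lem:transfer}
A $k$-strategy from $G$ to $G'$ is also a $k$-strategy from $(\Omega,c^+)$ to $(\Omega',c'^+)$. If such a strategy exists and $G$ is coherent, then $G'$ is coherent with the same function $\theta$, and every color occurs equally often in $G$ and $G'$.
\end{lemma}
\begin{proof}
Let $u,v$ lie in the domain of a member $p$, and let $q$ be the restriction of $p$ to $\{u,v\}$. The bijection $g_q$ shows that the multisets in $c^+(u,v)$ and $c'^+(p(u),p(v))$ agree, which proves the first claim. With $g\coloneqq g_\emptyset$, the map $(u,w)\mapsto(g(u),g_{\{(u,g(u))\}}(w))$ is therefore a bijection $\Omega^2\to\Omega'^2$ that preserves both the colors and the refined colors. This gives the second claim.
\end{proof}

In this situation, $R'$ and $U'$ denote the fiber and the basis relation of $G'$ that have the same color as the fiber $R$ and the basis relation $U$ of $G$.

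\paragraph{Coherent closure and individualization.}
Refining a colored graph until the number of colors stops growing yields a coherent configuration, its \emph{coherent closure}. For a vertex $v$ of a coherent configuration $\X$, we obtain $\X_v$ by adding a special mark to the color of the loop at $v$ and taking the coherent closure.

\begin{enumerate}[label=(C\arabic*),leftmargin=3em,start=4]
\item\label{c:split}
Every fiber $F$ of $\X_v$ is contained in $vU$ for some basis relation $U$ of $\X$, and hence in a fiber of $\X$. Indeed, $\{v\}$ is a fiber of $\X_v$, so $\{v\}\times F$ is monochromatic by~\ref{c:regular}.
\end{enumerate}

\paragraph{Quotient graph and sparse graph.}
The \emph{quotient graph} $\Q(\X)$ has the fibers as its vertices. Distinct fibers $R,B$ are adjacent if $R\times B$ contains more than one basis relation. By~\ref{c:regular}, a fiber of size~$1$ has no neighbors.

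For fibers $R,B$, possibly equal, we call a basis relation $U\subseteq R\times B$ \emph{sparse} if $|U|\leq|R||B|/2$. For $(r,b)\in U$, this is equivalent to $|rU|\leq|B|/2$ and also to $|bU^\star|\leq|R|/2$. The union $M$ of all sparse basis relations is symmetric. We call $(\Omega,M)$ the \emph{sparse graph} of $\X$, and $|vM|$ the \emph{sparse degree} of $v$. At most one basis relation in $R\times B$ is not sparse. Hence, for distinct fibers $R,B$ and any $r\in R$,
\begin{equation}\label{eq:adjacent}
  R\text{ and }B\text{ are adjacent}\iff rM\cap B\neq\emptyset.
\end{equation}
In particular, if the sparse graph is connected, then so is $\Q(\X)$.

\section{Outline of the proof}
\label{sec:outline}

Fix an integer $d\geq2$. We will define a potential $\tau$ with $\tau(\X)\leq n/8+(n\log n)/d$ for coherent configurations on $n$ vertices, and prove by induction that
\[
  \D(\X)\leq\tau(\X)+4d^3.
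\]

\paragraph{Free reductions (Section~\ref{sec:reduce}).}
At no cost, we may delete a fiber onto which a basis relation maps another fiber, and we may pass to the components of the sparse graph.

\paragraph{Local reductions (Sections~\ref{sec:potential} and~\ref{sec:local}).}
An individualization costs~$1$. The potential pays for it if some sparse degree exceeds $d$. Once the free reductions are exhausted, it also pays if the quotient graph is not complete and some fiber has at least three neighbors.

\paragraph{The base case (Sections~\ref{sec:size} and~\ref{sec:global}).}
If no reduction applies, all fibers have fewer than $2d^2$ vertices, and the quotient graph is a path, a cycle, or a complete graph on at most $d+1$ fibers. An isomorphism can then be read off directly from a $4d^3$-strategy.

\section{Reducing coherent configurations}
\label{sec:reduce}

We first determine how $\D$ behaves under our three operations. From now on, $\X=(\Omega,c)$ is a coherent configuration.

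\begin{lemma}[Individualization]\label{lem:indiv}
If $\widehat G$ is the coherent closure of a colored graph $G$, then $\D(G)\leq\D(\widehat G)$. Furthermore, $\D(\X)\leq1+\D(\X_v)$ for every $v\in\Omega$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:transfer}, a strategy from $G$ to $G'$ survives when both graphs are refined equally often. An isomorphism of the refined graphs is an isomorphism from $G$ to $G'$, so the first claim holds.

Now let $k\coloneqq\D(\X_v)$, let $\I$ be a $(k+1)$-strategy from $\X$ to $G'$, and put $v'\coloneqq g_\emptyset(v)$. Then $\{p\mid p\cup\{(v,v')\}\in\I\}$ is a $k$-strategy from $\X$ with $v$ marked to $G'$ with $v'$ marked. By the first claim, the marked graphs are isomorphic, and so $\X\cong G'$.
\end{proof}

We call a fiber $B$ \emph{removable} if there are a fiber $R\neq B$ and a basis relation $U\subseteq R\times B$ with $|rU|=1$ for $r\in R$. In that case $\X-B\coloneqq\X[\Omega\setminus B]$ is coherent by~\ref{c:restrict}.

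\begin{lemma}[Fiber removal]\label{lem:remove}
If $B$ is a removable fiber, then $\D(\X)\leq\D(\X-B)$.
\end{lemma}
\begin{proof}
Let $k\coloneqq\D(\X-B)$ and consider a $k$-strategy from $\X$ to $G'$. Its bijections preserve the colors of loops. So the members whose domain avoids $B$ form a $k$-strategy from $\X-B$ to $G'-B'$, and there is an isomorphism $\varphi$ between these two graphs.

Let $R$ and $U$ witness that $B$ is removable. By~\ref{c:regular} and Lemma~\ref{lem:transfer}, the relations $U$ and $U'$ are surjective functions $f\colon R\to B$ and $f'\colon R'\to B'$. For $r\in R$ and $x\in\Omega$, exactly one entry of the multiset in $c^+(r,x)$ starts with the color of $U$, and this entry ends with $c(f(r),x)$. Thus $c(r,x)$ determines $c(f(r),x)$. By transposition, $c(x,r)$ determines $c(x,f(r))$. Both rules depend only on $\theta$ and the color of $U$, so they also hold for $f'$ in $G'$. Applying first one rule and then both, we get
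\[
  c'\bigl(f'(\varphi(r)),\varphi(x)\bigr)=c(f(r),x)
  \quad\text{and}\quad
  c'\bigl(f'(\varphi(r)),f'(\varphi(s))\bigr)=c(f(r),f(s))
\]
for all $r,s\in R$ and $x\in\Omega\setminus B$. Since the two graphs have the same loop colors, the second equation shows that $f(r)=f(s)$ if and only if $f'(\varphi(r))=f'(\varphi(s))$. Hence $f(r)\mapsto f'(\varphi(r))$ is a well-defined bijection $B\to B'$. By the two equations and transposition, it extends $\varphi$ to an isomorphism from $\X$ to $G'$.
\end{proof}

\begin{lemma}[Components]\label{lem:components}
Let $C_1,\dots,C_m$ be the vertex sets of the components of the sparse graph. Then every $\X[C_i]$ is coherent, and $\D(\X)\leq\max_i\D(\X[C_i])$.
\end{lemma}
\begin{proof}
The equivalence relation $E$ with classes $C_1,\dots,C_m$ is the reflexive and transitive closure of $M$. By~\ref{c:product} it is a union of basis relations, so every $\X[C_i]$ is coherent by~\ref{c:restrict}.

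Let $k\coloneqq\max_i\D(\X[C_i])$, let $\I$ be a $k$-strategy from $\X$ to $G'$, and let $E'$ be the union of the $U'$ with $U\subseteq E$. Any three vertices of $G'$ lie in the image of a member of $\I$, so $E'$ is an equivalence relation too.

Take $v\in\Omega$ and $v'\coloneqq g_\emptyset(v)$, and let $C$ and $C'$ be their classes. If $p\in\I$ is a non-empty subset of $C\times C'$ with $|p|\leq k$, then $g_p$ maps $C$ onto $C'$, because $E$ and $E'$ consist of the same colors. Hence the members of $\I$ contained in $C\times C'$ form a $k$-strategy from $\X[C]$ to $G'[C']$, where for the empty map we use the bijection belonging to $\{(v,v')\}$. It follows that $\X[C]\cong G'[C']$.

So the bijection $g_\emptyset$ preserves the isomorphism type of the class of each vertex, and therefore every type occurs equally often among the classes of $E$ and of $E'$. Pair up isomorphic classes and combine their isomorphisms into a bijection $\varphi\colon\Omega\to\Omega'$. It remains to check a pair $(r,b)\notin E$, say with $r$ and $b$ in the fibers $R$ and $B$. This pair lies in the unique non-sparse basis relation $U\subseteq R\times B$. Its image lies in $R'\times B'$ and outside $E'$. As colors occur equally often in both graphs, $E'$ contains all sparse basis relations of $G'$, and the only non-sparse one in $R'\times B'$ is $U'$. Thus $\varphi$ is an isomorphism.
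\end{proof}

\section{Bounding fiber sizes}
\label{sec:size}

When the sparse graph is connected, a bound on its degrees already bounds the fibers.

\begin{lemma}\label{lem:size}
If the sparse graph of $\X$ is connected and all sparse degrees are at most $d$, then every fiber has fewer than $2d^2$ vertices.
\end{lemma}
\begin{proof}
Suppose that $R$ is a fiber with $|R|\geq2d^2$, and let $r\in R$. Consider $w\in rMM$ and the basis relation $U$ containing $(r,w)$. By~\ref{c:product} we have $U\subseteq MM$, so
\[
  |wU^\star|\leq|wMM|\leq d^2\leq|R|/2.
\]
Thus $U$ is sparse and $w\in rM$. This shows that no edge of the sparse graph leaves $rM$. Also $r\in rM$, since $|R|\geq2$ makes the loops of $R$ sparse. By connectivity $rM=\Omega$, which gives the contradiction $|R|\leq d$.
\end{proof}

\section{The potential function}
\label{sec:potential}

With $F$ ranging over the fibers of $\X$, we define
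\[
  \sigma(\X)\coloneqq\sum_F\max\{|F|-2,0\},\qquad
  \lambda(\X)\coloneqq\sum_F|F|\log|F|,\qquad
  \tau(\X)\coloneqq\frac{\sigma(\X)}8+\frac{\lambda(\X)}d.
\]
If $\X$ has $n$ vertices, then $0\leq\tau(\X)\leq n/8+(n\log n)/d$.

The two sums make sense for any family of disjoint non-empty sets. Splitting one set into two parts of sizes $a,b\geq1$ lowers $\sigma$ by
\begin{equation}\label{eq:gain}
  \min\{a,2\}+\min\{b,2\}-2,
\end{equation}
that is, by the number of parts that are not singletons. Neither $\sigma$ nor $\lambda$ increases when sets are split, shrunk, or deleted. By~\ref{c:restrict} and~\ref{c:split}, none of the three operations of Section~\ref{sec:reduce} increases $\sigma$ or $\lambda$.

\section{Two local reductions}
\label{sec:local}

Each of the two terms of $\tau$ pays for one kind of individualization. We start with $\lambda$.

\begin{lemma}\label{lem:degree}
Every vertex $v$ satisfies $\lambda(\X_v)\leq\lambda(\X)-|vM|$.
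\end{lemma}
\begin{proof}
Each vertex $w$ contributes to $\lambda$ the logarithm of the size of its fiber. In $\X_v$ no fiber has grown. If $w\in vU$ for a sparse basis relation $U$, then by~\ref{c:split} the new fiber of $w$ lies in $vU$, so it is at most half as large as the old one.
\end{proof}

For $\sigma$ we need one structural fact. Call a fiber a \emph{clique} if all pairs of distinct vertices in it have the same color.

\begin{lemma}\label{lem:clique}
If the fiber $R$ is a clique, then its neighbors in $\Q(\X)$ are pairwise adjacent.
\end{lemma}
\begin{proof}
Let $B$ and $Y$ be distinct neighbors of $R$. Let $P\in\{0,1\}^{B\times R}$ and $N\in\{0,1\}^{R\times Y}$ be the matrices of basis relations in $B\times R$ and $R\times Y$. Neither matrix is constant, but both have constant row sums and constant column sums by~\ref{c:regular}.

Since $R$ is a clique, \ref{c:product} gives $P^{\mathsf T}P=\alpha I+\beta J$, where $J$ is the all-ones matrix. The squared distance between any two columns of $P$ is $2\alpha$. If all columns were equal, the constant row sums would make $P$ constant. Hence $\alpha\neq0$.

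Suppose that $B$ and $Y$ are not adjacent. Then $PN$ is constant by~\ref{c:product}. As $P$ and $N$ have constant column sums, the matrix
\[
  \alpha N=P^{\mathsf T}(PN)-\beta JN
\]
is constant as well, a contradiction.
\end{proof}

The next lemma is the source of the constant $1/8$.

\begin{lemma}\label{lem:three}
Suppose that $\X$ has no removable fiber and that $\Q(\X)$ is connected, is not complete, and has maximum degree at least~$3$. Then $\sigma(\X_r)\leq\sigma(\X)-8$ for some vertex~$r$.
\end{lemma}
\begin{proof}
Let $R$ be a fiber of maximum degree in $\Q(\X)$, and let $r\in R$. If $R$ were a clique, then by Lemma~\ref{lem:clique} it would form a complete subgraph together with its neighbors. By maximality of the degree, no edge would leave this subgraph, so $\Q(\X)$ would be complete. Hence $R$ is not a clique.

By~\ref{c:split}, the fibers of $\X_r$ arise by splitting the fibers of $\X$ into the sets $rU$ and possibly further. We count the resulting drop of $\sigma$ using~\eqref{eq:gain}.
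\begin{itemize}
\item
Let $B$ be a neighbor of $R$. It splits into at least two sets $rU$, and none of them is a singleton because $B$ is not removable. This lowers $\sigma$ by at least~$2$. It also shows that $|B|\geq4$, and exchanging the roles of the two fibers gives $|R|\geq4$.
\item
Splitting $R$ into $\{r\}$ and $R\setminus\{r\}$ lowers $\sigma$ by~$1$.
\item
Since $R$ is not a clique, $R\setminus\{r\}$ consists of at least two non-empty sets $rU$ by~\ref{c:regular}. Split off one of them. As $|R\setminus\{r\}|\geq3$, the two parts are not both singletons, so $\sigma$ drops by at least~$1$ more.
\end{itemize}
With at least three neighbors, the total is at least $3\cdot2+1+1=8$.
\end{proof}

\section{The global argument}
\label{sec:global}

It remains to treat the configurations to which no reduction applies.

\begin{lemma}\label{lem:global}
Suppose that the sparse graph of $\X$ is connected, that all sparse degrees are at most $d$, and that $\Q(\X)$ is complete or has maximum degree at most~$2$. Then $\D(\X)\leq4d^3$.
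\end{lemma}
\begin{proof}
By Lemma~\ref{lem:size}, every fiber has fewer than $2d^2$ vertices. If $\Q(\X)$ is complete, then by~\eqref{eq:adjacent} there are at most $d+1$ fibers. So $\D(\X)\leq\max\{2,|\Omega|\}\leq2d^2(d+1)\leq4d^3$.

Otherwise $\Q(\X)$, being connected, is a path or a cycle. Fix a fiber, and let $L_i$ be the union of the fibers at distance $i$ from it in $\Q(\X)$. Each $L_i$ consists of at most two fibers, so $|L_i\cup L_{i+1}|\leq8d^2\leq4d^3$.

Let $\I$ be a $4d^3$-strategy from $\X$ to $G'$. Choose $p_0\in\I$ with domain $L_0$. Given $p_i$, restrict it to $L_i$ and extend the result to some $p_{i+1}\in\I$ with domain $L_i\cup L_{i+1}$. These maps agree where their domains overlap. Their union $\varphi$ maps each fiber $R$ injectively into $R'$, so it is a bijection by Lemma~\ref{lem:transfer}. It preserves colors within each fiber and between adjacent fibers, since such pairs lie in the domain of some $p_i$. For distinct non-adjacent fibers $R,B$, the set $R\times B$ is a single basis relation $U$, and then $U'=R'\times B'$ by Lemma~\ref{lem:transfer}. Hence $\varphi$ is an isomorphism.
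\end{proof}

\section{Proof of the main theorem}
\label{sec:main}

We now run the induction and then choose $d$.

\begin{theorem}\label{thm:potential}
For every integer $d\geq2$, every coherent configuration $\X$ satisfies $\D(\X)\leq\tau(\X)+4d^3$.
\end{theorem}
\begin{proof}
By induction, we may assume the claim for all configurations with fewer vertices, and for all configurations with the same number of vertices and more fibers.

If $\X$ has a removable fiber or its sparse graph is disconnected, then Lemma~\ref{lem:remove} or Lemma~\ref{lem:components} provides a coherent configuration $\mathfrak{Y}$ with fewer vertices such that $\D(\X)\leq\D(\mathfrak{Y})$. As $\tau(\mathfrak{Y})\leq\tau(\X)$, the claim follows. So assume that no fiber is removable and that the sparse graph, and hence $\Q(\X)$, is connected.

If Lemma~\ref{lem:global} applies, we are done since $\tau(\X)\geq0$. Otherwise, some sparse degree exceeds $d$, or $\Q(\X)$ is not complete and has maximum degree at least~$3$. Then Lemma~\ref{lem:degree} or Lemma~\ref{lem:three}, respectively, provides a vertex $v$ with $\tau(\X_v)\leq\tau(\X)-1$. In particular, $\X_v$ has more fibers than $\X$. By Lemma~\ref{lem:indiv} and induction,
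\[
  \D(\X)\leq1+\D(\X_v)\leq1+\tau(\X_v)+4d^3\leq\tau(\X)+4d^3.\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:main}
Every colored graph $G$ on $n\geq2$ vertices satisfies
\[
  \WLdim(G)\leq\frac n8+O\bigl((n\log n)^{3/4}\bigr).
\]
In particular, every graph and every coherent configuration on $n$ vertices has WL-dimension at most $3n/20+o(n)$.
\end{theorem}
\begin{proof}
Let $\X$ be the coherent closure of $G$, and set $d\coloneqq\lceil(n\log n)^{1/4}\rceil\geq2$. By Lemmas~\ref{lem:game} and~\ref{lem:indiv} and Theorem~\ref{thm:potential},
\[
  \WLdim(G)\leq\D(G)\leq\D(\X)\leq\frac n8+\frac{n\log n}d+4d^3=\frac n8+O\bigl((n\log n)^{3/4}\bigr).\qedhere
\]
\end{proof}

\end{document}
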